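\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array,longtable}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Application of Symplectic Forms and Elliptic Curves to Quantum MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^h$ be odd. Chen, Ling and Zhang constructed $q$-ary quantum MDS codes of lengths $\frac{q^2-1}{3}$, $\frac{q^2-1}{5}$, $\frac{q^2-1}{7}$ and $\frac{q^2+1}{10}$, all of minimum distance less than $q$. For $h\geq2$ we obtain the distance $\lfloor\frac{n-2}{p+1}\rfloor+2$ at each of these lengths $n$ and, when $q$ is large, at every length $n\leq q^2-6q^{3/2}$. Whenever this distance is at least $q$, it is the largest that a Reed--Solomon stabilizer can have, whatever symplectic forms are used on the coordinates. For $q=p^2$ we exceed it by $\frac{p-1}{2}$ with additive codes, at a family of lengths that includes $\frac{q^2-1}{5}$. Finally, for all large odd $q$, primes included, elliptic curves give every odd distance up to $\frac nq+\frac{q-1}{2}$ at every length $n$ between $33q^{3/2}$ and $(\frac12-\varepsilon)q^2$. At a positive proportion of these lengths, no Hermitian self-orthogonal Reed--Solomon code reaches the same distance.
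\end{abstract}

\section{Introduction}
A $q$-ary quantum code with parameters $[[n,k,d]]_q$ obeys the quantum Singleton bound $2d\leq n-k+2$, and it is called maximum-distance-separable (MDS) when equality holds. Given $q$ and $n$, one wants to know how large the distance of such a code can be. Most known examples come from the following result (see \cite{AK}, \cite{Ketkar}).

\begin{Theorem}[Hermitian construction]\label{hermitian}
If an $[n,k]$ MDS code over $\F_{q^2}$ is contained in its Hermitian dual, then an $[[n,n-2k,k+1]]_q$ quantum MDS code exists.
\end{Theorem}

Applying it to constacyclic codes with $q$ odd, Chen, Ling and Zhang \cite{CLZ} obtained the distances $d\leq\frac{(r+1)(q+1)}{2r}-1$ at length $\frac{q^2-1}{r}$, where $r\in\{3,5,7\}$ divides $q+1$. They also obtained the odd distances $d\leq4m+1$ at length $\frac{q^2+1}{10}$, where $q=10m+3$ or $10m+7$. Other denominators were treated in \cite{WZ} and \cite{Lu}. For $q\equiv5\pmod 8$, Campion, Hernando and McGuire \cite{CHM} reached $d=\frac{q-1}{2}+\frac{q+1}{r}$ at length $\frac{q^2-1}{r}$ by means of generalized Reed--Solomon (GRS) codes. This method cannot go much further. Confirming a conjecture of Grassl and R\"otteler \cite{GR}, Ball and Vilar \cite{BV} proved that for odd $q$ the Hermitian construction applied to a GRS code always gives
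\begin{equation}\label{BVbound}
d\leq\frac{q+1}{2}+\frac{n}{q+1}.
\end{equation}

Very recently McGuire \cite{McGuire} found that for $q=p^h$ with $h\geq2$ one can do much better by replacing the Hermitian form with other alternating $\F_p$-bilinear forms. Put
$$
D(n)=\Big\lfloor\frac{n-2}{p+1}\Big\rfloor+2 .
$$
His main theorem gives the distance $D(n)$ for $n=p^j\leq q^2$, and for $n=p^j+1$ with $j$ even. It reaches shorter lengths at the cost of one unit of distance for each deleted coordinate.

Throughout this paper $q=p^h$ with $p$ an odd prime. We construct quantum MDS codes $[[n,n-2d+2,d]]_q$ in the following three classes.
\begin{itemize}
\item[(i)] (Theorem~\ref{main1}.) $h\geq2$ and
$$2\leq d\leq D(n),$$
where $n$ is any of the four lengths of \cite{CLZ}, or $2\leq n\leq\frac{q^2}{34}-1$, or $6q^{3/2}\leq n\leq q^2-6q^{3/2}$. For $q\geq205^2$ this covers every length up to $q^2-6q^{3/2}$.

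\item[(ii)] (Theorem~\ref{main2}.) $q=p^2$ and
$$2\leq d\leq\frac{n}{p+1}+\frac{p+1}{2}=D(n)+\frac{p-1}{2},$$
where $n=a(q-1)$ with $a$ even and $2\leq a\leq\frac{q-1}{4}$.

\item[(iii)] (Theorem~\ref{main3}.) $q$ is large in terms of $\varepsilon>0$, $33q^{3/2}\leq n\leq(\frac12-\varepsilon)q^2$, and $2\leq d\leq d_0$, where $d_0$ is the largest odd integer with
$$d_0\leq\frac nq+\frac{q-1}{2}.$$
\end{itemize}

At the lengths of \cite{CLZ}, class (i) raises the distance from order $q$ to order $q^2/p$. It is optimal among GRS stabilizers whenever $D(n)\geq q$, and for these stabilizers some lengths near $q^2$ have to be excluded (Theorem~\ref{upper}). Class (ii) shows that $D(n)$ is nevertheless not the optimum among all stabilizer codes; we do not determine that optimum. Class (iii) is meant for prime $q$. It contains parameters that Hermitian self-orthogonal GRS codes cannot give, among them the distance $6m+1$ at length $\frac{q^2+1}{10}$ for $q=10m+3$. For prime $q$ and $n=\frac{q^2-1}{r}$ it improves on \cite{CLZ}, but it stays one or two below the value in \cite{CHM}.

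\section{Existence conditions for self-orthogonal MDS codes}
We first recall how additive MDS codes give quantum MDS codes. We then prove a sufficient condition and some necessary conditions for GRS codes.

\subsection{Review of stabilizer codes and alternating forms}
An \emph{additive $(n,k)$ MDS code} is an $\F_p$-subspace $C\subseteq\F_{q^2}^n$ whose projection to any $k$ coordinates is bijective. We call $C$ \emph{self-orthogonal} if there are nondegenerate alternating $\F_p$-bilinear forms $\omega_i:\F_{q^2}\times\F_{q^2}\to\F_p$ with $\sum_{i=1}^n\omega_i(x_i,y_i)=0$ for all $\mathbf x,\mathbf y\in C$. A symplectic basis identifies each $\omega_i$ with the usual trace-symplectic form on $\F_q^2$, so that $C$ becomes a stabilizer.

\begin{lem}[{\cite{Ketkar}; see \cite[Lemmas 2.1 and 3.3]{McGuire}}]\label{stabilizer}
A self-orthogonal additive $(n,k)$ MDS code gives an $[[n,n-2k,k+1]]_q$ quantum MDS code.
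\end{lem}

Let $\Tr$ be the trace from $\F_{q^2}$ to $\F_p$. Following McGuire, we use the alternating forms
$$
\Omega_\beta(x,y)=\Tr\big(\beta(xy^p-x^py)\big),\qquad\beta\in\F_{q^2}.
$$

\begin{lem}[{\cite[Lemma 3.1]{McGuire}}]\label{nondeg}
The form $\Omega_\beta$ is nondegenerate if and only if $\beta$ is nonzero and is not a $(p+1)$th power in $\F_{q^2}$. In particular, it is nondegenerate if $\beta$ is a nonsquare.
\end{lem}

For $S\subseteq\F_{q^2}$ put $P_S(X)=\prod_{s\in S}(X-s)$. Lagrange interpolation gives
\begin{equation}\label{lagrange}
\sum_{t\in S}\frac{g(t)}{P_S'(t)}=0\qquad\text{whenever }\deg g\leq|S|-2 .
\end{equation}

\subsection{Existence conditions for self-orthogonal GRS codes}
Let $\eta$ be the quadratic character of $\F_{q^2}$. It is trivial on $\F_q^*$, and in particular $\eta(-1)=1$.

\begin{Definition}
For $S\subseteq\F_{q^2}$ and $t\in\F_{q^2}$ put $\delta_S(t)=\prod_{s\in S\setminus\{t\}}\eta(t-s)$. We say that $S$ is admissible if $\delta_S$ is constant on $S$.
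\end{Definition}

This is the condition that Jin and Xing \cite{JX} used to construct Euclidean self-dual GRS codes. It can be read as a parity condition on the degrees of an induced subgraph of the Paley graph \cite{LZ}. The next lemma feeds it into McGuire's construction (compare \cite[Proposition 3.4 and Section 9]{McGuire}).

\begin{lem}\label{sufficient}
If $S$ is admissible and $n\leq|S|$, then $[[n,n-2d+2,d]]_q$ quantum MDS codes exist for $2\leq d\leq D(2n-|S|)$. In particular, an admissible set of size $2\lceil n/2\rceil$ gives all distances $2\leq d\leq D(n)$.
\end{lem}
\begin{proof}
Choose $S_0\subseteq S$ of size $n$ and put $g=P_{S\setminus S_0}$. Since $\eta(P_S'(t))=\delta_S(t)$ on $S$, there is a constant $c$ such that $\beta_t=c\,g(t)^2/P_S'(t)$ is a nonsquare for every $t\in S_0$. If $\deg f_1,\deg f_2\leq d-2$, then $g^2(f_1f_2^p-f_1^pf_2)$ has degree at most
$$2(|S|-n)+(p+1)(d-2)\leq|S|-2 .$$
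By (\ref{lagrange}), $\sum_{t\in S_0}\Omega_{\beta_t}(f_1(t),f_2(t))=0$. Lemmas~\ref{stabilizer} and~\ref{nondeg} now apply to the Reed--Solomon code of dimension $d-1$ on $S_0$. For the last assertion, note that $D(n-1)=D(n)$ for odd $n$, because $p+1$ is even.
\end{proof}

The next two results are needed only for the comparisons, and not for the constructions.

\begin{Theorem}\label{upper}
Suppose that an $[n,d-1]$ GRS code over $\F_{q^2}$ with $n\leq q^2$ is self-orthogonal for some choice of the forms $\omega_i$.
\begin{itemize}
\item[{\bf(i)}] We have $d\leq\max\{q,D(n)\}$.
\item[{\bf(ii)}] If $u=q^2-n$ satisfies $u>p$ and $pq(u+p)\leq n$, then $d<D(n)$.
\end{itemize}
\end{Theorem}
\begin{proof}
We may take the evaluation set $S$ inside $\F_{q^2}$ and absorb the column multipliers into the forms. An $\F_p$-bilinear form has a unique expression
$$\omega_t(x,y)=\sum_{j=0}^{2h-1}\Tr(\beta_{t,j}\,xy^{p^j}).$$
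Skew-symmetry gives $\beta_{t,0}=0$ and $\beta_{t,j}=-\beta_{t,2h-j}^{p^j}$. Apply self-orthogonality to the polynomials $xX^a$ and $yX^b$ for all $x,y\in\F_{q^2}$. By uniqueness,
$$\sum_{t\in S}\beta_{t,j}\,t^{a+p^jb}=0\qquad(0\leq a,b\leq d-2).$$
Assume $d>q$ and let $1\leq j\leq h$. The exponents then fill the interval from $0$ to $(p^j+1)(d-2)$. So either $\beta_{t,j}=0$ for all $t$, or
\begin{equation}\label{vandermonde}
n\geq(p^j+1)(d-2)+2 .
\end{equation}
The forms are nonzero, so (\ref{vandermonde}) holds for some $j$. This proves (i).

The hypothesis of (ii) forces $D(n)>q$ and $h\geq3$. Suppose that $d=D(n)$. Then $n-2\leq(p+1)(d-2)+p$, so (\ref{vandermonde}) fails for $j\geq2$. Hence $\omega_t=\Omega_{\beta_t}$ with $\beta_t=\beta_{t,1}$. The vanishing power sums give $\beta_t=g(t)/P_S'(t)$ with $\deg g\leq p$. Thus $\beta_t=G(t)$, where $G=-gP_{\F_{q^2}\setminus S}$ vanishes off $S$ and has degree at most $u+p$. As $u>p$, it has a simple root. Let $\chi$ be a multiplicative character of order $p+1$. By Lemma~\ref{nondeg}, $\sum_{i=1}^p\chi^i(\beta_t)=-1$ for $t\in S$. Weil's bound now gives
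$$n=-\sum_{i=1}^p\sum_{t\in\F_{q^2}}\chi^i(G(t))\leq p(u+p-1)q,$$
a contradiction.
\end{proof}

For the Hermitian form, Reider's method \cite{Reider} excludes some parameters that (\ref{BVbound}) allows.

\begin{Proposition}\label{gap}
Let $a\geq1$, $d=a+\frac{q-1}{2}$ and $a(q+1)<n<(a+1)(q-3)$. Then no $[n,d-1]$ GRS code over $\F_{q^2}$ is Hermitian self-orthogonal.
\end{Proposition}
\begin{proof}
The hypothesis gives $4a<q$, so $d<q$. Let $Y$ be the elliptic quadric over $\F_q$. It is the form of $\PP^1\times\PP^1$ whose rational points are the pairs $(t,t^q)$, and its Picard group is generated by $\mathcal O(1)$, of bidegree $(1,1)$. A Hermitian self-orthogonal code gives a set $Z$ of $n$ rational points and a linear relation among the values on $Z$ of the sections of $\mathcal O(d-2)$, with all coefficients in $\F_q^*$. By Serre duality this relation defines an extension over $\F_q$
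$$0\longrightarrow\mathcal O\longrightarrow V\longrightarrow I_Z(d)\longrightarrow0 .$$
The sheaf $V$ is locally free, since no coefficient is zero. We have
$$4c_2(V)=4n<8(a+1)(d-a-1)\leq2d^2=c_1(V)^2 .$$
On a smooth quadric, in any characteristic, a slope-semistable bundle of rank two satisfies $c_1^2\leq4c_2$ \cite{SB}. So $V$ is unstable. Its maximal destabilizing subsheaf is unique, hence defined over $\F_q$, hence equal to $\mathcal O(d-b)$ with $b<d/2$. It is saturated, so $n\geq2b(d-b)$.

This subsheaf maps nontrivially to $I_Z(d)$, so a nonzero form of bidegree $(b,b)$ vanishes on $Z$. As $b<q$, substituting $(X,X^q)$ gives a nonzero binary form of degree $b(q+1)$. Thus $n\leq b(q+1)$ and $b\geq a+1$. It follows that $n\geq2(a+1)(d-a-1)=(a+1)(q-3)$, a contradiction.
\end{proof}

\section{New quantum MDS codes}
Each subsection below constructs one of the three classes. The constructions are independent of one another.

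\subsection{New quantum MDS codes of almost every length}
By Lemma~\ref{sufficient} we need admissible sets of prescribed even size. Small ones are found by averaging.

\begin{lem}\label{small}
If $N$ is even and $2\leq N\leq q^2/34$, there is an admissible set of size $N$.
\end{lem}
\begin{proof}
Put $Q=q^2$. For a set $S$ of size $N$ consider
$$
\frac12\prod_{t\in S}(1+\delta_S(t))+\frac12\prod_{t\in S}(1-\delta_S(t))
=\sum_{\substack{U\subseteq S\\ |U|\ \mathrm{even}}}\ \prod_{u\in U,\ s\in S\setminus U}\eta(u-s).
$$
The left side vanishes unless $S$ is admissible. Its mean over all $S$ is $\sum_{j\ \mathrm{even}}\binom Nj\mu_j$, where $\mu_j$ is the mean of $\prod_{u\in U,s\in V}\eta(u-s)$ over disjoint sets $U,V$ of sizes $j$ and $N-j$. Clearly $\mu_j=\mu_{N-j}$ and $\mu_0=1$. It suffices to prove $\mu_j\geq-2^{-N}$ for even $j\leq N/2$, since the mean is then at least $2-\frac12$.

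Fix $U$ and put $v=N-j$ and $M=Q-j$. For $s\notin U$ let $x_s=\prod_{u\in U}\eta(u-s)=\pm1$. Let $e_i$ be the $i$th elementary symmetric function of these $M$ signs. The mean over $V$ is $e_v/\binom Mv$. From $e_1e_i=(i+1)e_{i+1}+(M-i+1)e_{i-1}$ we get $i!\,e_i=K_i(e_1)$, where
$$K_0=1,\qquad K_1=y,\qquad K_{i+1}=yK_i-i(M-i+1)K_{i-1}.$$
This is the Krawtchouk recurrence. It shows that $K_v$ is the characteristic polynomial of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{i(M-i+1)}$, $1\leq i<v$. As $v$ is even, $K_v(y)=\prod_{i=1}^{v/2}(y^2-\rho_i^2)$ with $0\leq\rho_i^2\leq4vQ$. If this product is negative, then $y^2<4vQ$ and each factor has absolute value at most $4vQ$. Hence
$$\frac{e_v}{\binom Mv}\geq-\frac{(4vQ)^{v/2}}{(Q-N)^v}=-(cv)^{v/2},\qquad c=\frac{4Q}{(Q-N)^2}.$$
Now $cN\leq136/33^2<\frac18$. So $(cv)^{v/2}$ decreases for $N/2\leq v\leq N$, and it is at most $(cN/2)^{N/4}\leq2^{-N}$.
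\end{proof}

Larger sets are built from symmetric differences, a device used for self-dual codes in \cite{FXF}. Call $S$ \emph{flat} if $\delta_S(t)=1$ for all $t\in\F_{q^2}$. Flat sets are admissible. Since $\delta_{S\triangle T}=\delta_S\delta_T$, a symmetric difference of flat sets is flat.

Consider a line $\ell=z+v\F_q$ of the affine plane $\F_{q^2}$. For $t\in\ell$ we have $\delta_\ell(t)=\eta(v)^{q-1}=1$. For $t\notin\ell$ the differences $t-s$, $s\in\ell$, represent each class of $\F_{q^2}^*/\F_q^*$ once, except that of $v$. Hence $\delta_\ell(t)=(-1)^{(q+1)/2}\eta(v)$. So there are $\frac{q+1}{2}$ directions in which every line is flat. In particular $\F_{q^2}$ is flat, and so is the complement of a flat set.

For $q\geq5$ choose coordinates $(x,y)$ in which the lines $x=0$, $y=0$ and $x=y$ have such directions. Let $0\leq c\leq a\leq b$ and $a+b\leq q$, and choose $A,B\subseteq\F_q$ with $|A|=a$, $|B|=b$ and $|A\cap B|=c$. Then $\{x\in A\}\triangle\{y\in B\}\triangle\{x=y\}$ is a flat set of size
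\begin{equation}\label{weight}
W(a,b,c)=(a+b+1)q-2(ab+a+b)+4c .
\end{equation}

\begin{lem}\label{large}
If $N$ is even and $6q^{3/2}\leq N\leq q^2-6q^{3/2}+1$, there is an admissible set of size $N$.
\end{lem}
\begin{proof}
The hypothesis forces $q>140$. We first show that every odd $w$ with $6q^{3/2}-1\leq w\leq q^2/2$ has the form (\ref{weight}). We have
$$W(r-i,r+i,c)=B_r+2(i^2+2c),\qquad B_r=(2r+1)q-2r^2-4r .$$
Take the largest $r\leq\frac{q-3}{2}$ with $B_r\leq w$, and put $x=(w-B_r)/2$. Take the largest $i\geq0$ with $i^2\leq x$ and $i\equiv x\pmod2$. Then $c=(x-i^2)/2$ is at most $2i+1$. We need $c\leq r-i$, so it is enough to check that $3i+1\leq r$.

If $r=\frac{q-3}{2}$, then $B_r=(q^2-2q+3)/2$ and $x<q/2$. Hence $3i+1<3\sqrt{q/2}+1<r$. Otherwise $w<B_{r+1}\leq(2r+3)q-6$, so $2r+3>6\sqrt q$. Then
$$x<\tfrac12(B_{r+1}-B_r)=q-2r-3<(\sqrt q-3)^2,$$
and $3i+1<3\sqrt q-8<r$.

If $N-1>q^2/2$, take the complement of a flat set of size $w=q^2-N$. Otherwise take a flat set $S$ of size $w=N-1$, translated so that $0\notin S$, and put $S'=\{0\}\cup\{1/s:s\in S\}$. Then $\delta_{S'}(0)=\delta_S(0)=1$. For $t\in S$ we have $\delta_{S'}(1/t)=\eta(t)^{w-1}\delta_S(t)\delta_S(0)=1$. So $S'$ is admissible.
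\end{proof}

\begin{Theorem}\label{main1}
Let $q=p^h$ be odd with $h\geq2$. Quantum MDS codes $[[n,n-2d+2,d]]_q$ exist for all $2\leq d\leq\lfloor\frac{n-2}{p+1}\rfloor+2$ in each of the following cases:
\begin{itemize}
\item[{\bf(i)}] $2\leq n\leq\frac{q^2}{34}-1$ or $6q^{3/2}\leq n\leq q^2-6q^{3/2}$;
\item[{\bf(ii)}] $n=\frac{q^2-1}{r}$, where $r\geq3$ is an odd divisor of $q+1$;
\item[{\bf(iii)}] $n=\frac{q^2+1}{10}$, where $q\equiv\pm3\pmod{10}$.
\end{itemize}
If $q\geq205^2$, they exist for every $n$ with $2\leq n\leq q^2-6q^{3/2}$.
\end{Theorem}
\begin{proof}
Case (i) follows from Lemmas~\ref{sufficient}, \ref{small} and~\ref{large}. Its two ranges overlap when $q\geq205^2$.

In case (ii), $a=\frac{q+1}{r}$ is even and less than $\frac{q+1}{2}$. The symmetric difference of $a$ flat lines through $0$ is a flat set of size $a(q-1)=n$.

Case (iii) is contained in (i) when $q\geq3600$. Five values of $q$ remain. For each of them, the table gives a flat set of size $W=W(a,b,c)\geq n$ with $D(2n-W)=D(n)$, so Lemma~\ref{sufficient} applies.
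\[
\begin{array}{c|c|c|c}
q&n&(a,b,c)&W\\\hline
27&73&(1,1,0)&75\\
243&5905&(3,21,1)&5905\\
343&11765&(11,24,4)&11766\\
2187&478297&(114,116,2)&478297\\
2197&482681&(83,147,9)&482681
\end{array}
\]
\end{proof}

\begin{Remark}
For any $n\leq q^2$, a union of $\lceil n/q\rceil$ parallel flat lines still gives all distances $2\leq d\leq D(n-q+1)$.
\end{Remark}

\begin{Example}
Theorem~\ref{main1} gives $[[73,37,19]]_{27}$, $[[104,52,27]]_{27}$, $[[5208,3472,869]]_{125}$ and $[[5905,2953,1477]]_{243}$.
\end{Example}

\subsection{New quantum MDS codes of length $a(q-1)$ for $q=p^2$}
Let $q=p^2$, let $a$ be even with $2\leq a\leq\frac{q-1}{4}$, and put $n=a(q-1)$. We evaluate polynomials over $\F_q$ at pairwise non-conjugate points of $\F_{q^2}$, as in the classical Chinese-remainder codes. The gain comes from including the $q$ points of $\F_q$ in (\ref{lagrange}) in such a way that they contribute nothing and need not be coordinates. This is an analogue of the truncation used in \cite{GR} and \cite{BV}.

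Let $\Lambda$ be the set of nonzero squares $w\in\F_q$ for which $w-4$ is a nonsquare of $\F_q$. As $q\equiv1\pmod4$, it has $\frac{q-1}{4}$ elements. The involution $w\mapsto16/w$ preserves $\Lambda$, because $16/w-4=-4(w-4)/w$. It has no fixed point in $\Lambda$, because all elements of $\F_p$ are squares in $\F_q$. Let $\Lambda_0$ be a union of $a/2$ of its orbits, and put
$$R(Y)=\prod_{w\in\Lambda_0}\big((Y-1)^2+wY\big),\qquad P(X)=(X^q-X)R(X^{q-1}).$$

\begin{lem}\label{roots}
The polynomial $P$ has $q+2n$ distinct roots in $\F_{q^2}$, namely the elements of $\F_q$ and $n$ conjugate pairs $\{t_i,t_i^q\}$. We have $P'(t)\in\F_p^*$ for $t\in\F_q$, and each $P'(t_i)$ is a nonsquare in $\F_{q^2}$.
\end{lem}
\begin{proof}
The factors of $R$ are pairwise coprime and have nonsquare discriminants $w(w-4)$. So each has two roots $y$ and $y^q=y^{-1}$ outside $\F_q$. Since $y^{q+1}=1$, the equation $t^{q-1}=y$ has $q-1$ solutions in $\F_{q^2}\setminus\F_q$. This proves the first assertion. For $t\in\F_q$, the value $P'(t)$ is $-R(0)=-1$ or $-R(1)=-4^a$.

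Now let $y=t_i^{q-1}$ be a root of the factor indexed by $w$. Then
$$P'(t_i)=-y(y-1)R'(y)=-y(y-1)(y-y^{-1})\prod_{w'\in\Lambda_0\setminus\{w\}}(w'-w)y .$$
An element of $\F_{q^2}^*$ is a square exactly when its norm is a square in $\F_q$. The norms of $y$, $y-1$ and $y-y^{-1}$ are $1$, $w$ and $-w(w-4)$. Hence $y-y^{-1}$ is the only nonsquare factor.
\end{proof}

\begin{Theorem}\label{main2}
Let $q=p^2$ and $n=a(q-1)$, where $a$ is even and $2\leq a\leq\frac{q-1}{4}$. Quantum MDS codes $[[n,n-2d+2,d]]_q$ exist for all $2\leq d\leq\frac{n}{p+1}+\frac{p+1}{2}$. This applies to $n=\frac{q^2-1}{5}$ whenever $5\mid(q+1)$.
\end{Theorem}
\begin{proof}
Put $k=d-1$ and
$$C=\{(f(t_1),\dots,f(t_n)):f\in\F_q[X],\ \deg f<2k\}.$$
The minimal polynomials of the $t_i$ are distinct quadratics. By the Chinese remainder theorem, $C$ is an additive $(n,k)$ MDS code. For two such polynomials $f_1,f_2$, put $g=f_1f_2^p-f_1^pf_2$. Then
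$$\deg g\leq(p+1)(2k-1)\leq2n+(p+1)(p-2)\leq2n+q-2,$$
and (\ref{lagrange}) gives
$$\sum_{t\in\F_q}\frac{g(t)}{P'(t)}+\sum_{i=1}^n\Tr_{\F_{q^2}/\F_q}\Big(\frac{g(t_i)}{P'(t_i)}\Big)=0 .$$
For $t\in\F_q=\F_{p^2}$ we have $g(t)=z-z^p$ with $z=f_1(t)f_2(t)^p$, and $P'(t)\in\F_p^*$. So the first sum has trace zero over $\F_p$. Taking traces leaves
$$\sum_{i=1}^n\Omega_{1/P'(t_i)}\big(f_1(t_i),f_2(t_i)\big)=0 .$$
These forms are nondegenerate by Lemmas~\ref{nondeg} and~\ref{roots}, and Lemma~\ref{stabilizer} gives the code. Finally, $\frac{q+1}{5}$ is even and at most $\frac{q-1}{4}$, since $q\geq9$.
\end{proof}

\begin{Example}
Theorem~\ref{main2} gives $[[16,6,6]]_9$ and $[[480,354,64]]_{49}$. By Theorem~\ref{upper}, a GRS stabilizer of length $480$ has distance at most $61$ when $q=49$.
\end{Example}

\subsection{New quantum MDS codes from elliptic curves}
Here $q$ may be prime. Fix $\varepsilon>0$, let $q$ be large, and let $33q^{3/2}\leq n\leq(\frac12-\varepsilon)q^2$. We use the known fact that a subgroup of index two of an elliptic curve carries MDS codes (see, for example, \cite{HR}). The number of points on the curve will fix the length to within $O(\sqrt q)$, and a second step will make it exact.

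Let $d_0$ be the largest odd integer not exceeding $\frac nq+\frac{q-1}{2}$. Put
$$a=d_0-\tfrac{q-1}{2},\qquad\kappa=\tfrac{d_0+1}{2},\qquad r=n-aq\in[0,2q).$$
Among any eight consecutive integers there is one that is prime to $p$ and congruent to $q+1$ modulo $4$. So we can choose such an integer $t$ with $0\leq t\leq2\sqrt q$ and $|t-\sqrt{2r}|\leq8$. Put
$$N_\pm=q+1\pm t,\qquad a_\pm=\kappa-\frac{N_\mp}{4}=\frac a2\pm\frac t4,\qquad w=\frac{t^2}{2}-r .$$
These are integers. Since $a\geq32\sqrt q$, we have
\begin{equation}\label{sizes}
|w|\leq16\sqrt q\leq a_+,\qquad0<a_\pm\leq\Big(\frac14-\frac\varepsilon2\Big)q+\frac{\sqrt q}{2},
\end{equation}
and a direct computation gives
\begin{equation}\label{total}
a_+N_++a_-N_-=a(q+1)+\frac{t^2}{2}=n+a+w .
\end{equation}

Because $|t|\leq2\sqrt q$, $p\nmid t$ and $4\mid N_+$, there is an elliptic curve $E$ over $\F_q$ with $N_+$ rational points and with $E[2]\subseteq E(\F_q)$ \cite{Ruck}. Let $\Gamma=E(\F_{q^2})$, and write $\overline P$ for the image of $P$ under the $q$-Frobenius. The subgroups $E_\pm=\{P\in\Gamma:\overline P=\pm P\}$ have orders $N_\pm$ and intersect in $E[2]$, and $|\Gamma|=N_+N_-$. The homomorphism $P\mapsto P^\pm=P\pm\overline P$ maps $\Gamma$ to $E_\pm$ with kernel $E_\mp$.

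The subgroup $H_0=E_++E_-$ has index $4$. Choose a subgroup $H=H_0\cup H_1$ of index $2$, where $H_1$ is a coset of $H_0$. Let $\mathcal F_+$ be the family of the $N_-/4$ cosets of $E_+$ in $H_0$, and let $\mathcal F_-$ be the family of the $N_+/4$ cosets of $E_-$ in $H_1$.

An $\F_{q^2}$-rational divisor class on $E$ is determined by its degree and by its \emph{sum} in $\Gamma$. The divisors $G$ and $M$ below are chosen in their classes so as to have no point of $\Gamma$ in their support. We obtain self-orthogonality from residues on a surface; see \cite{Couvreur} for earlier use of such residues in coding theory.

\begin{lem}\label{relation}
Let $Z_0$ be the union of any $a_+$ members of $\mathcal F_+$ and any $a_-$ members of $\mathcal F_-$. There are a divisor $G$ of degree $2\kappa$ with sum in $H_0$, and elements $\lambda_P\in\F_q^*$, such that
$$\sum_{P\in Z_0}\lambda_Pf(P)g(P)^q=0\qquad\text{for all }f,g\in L(G).$$
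\end{lem}
\begin{proof}
For $i=0,1$ let $U_i$ and $V_i$ be the images of $Z_0\cap H_i$ under $P\mapsto P^+$ and $P\mapsto P^-$. Then
$$|U_0|=N_+/4,\qquad|V_0|=a_+,\qquad|U_1|=a_-,\qquad|V_1|=N_-/4 .$$
The kernels of both maps lie in $H_0$. So $U=U_0\cup U_1$ and $V=V_0\cup V_1$ are disjoint unions, each of size $\kappa$.

Let $Y$ be the surface $E\times E$ with the $\F_q$-structure whose Frobenius is $(P,P')\mapsto(\overline{P'},\overline P)$. Its rational points are the $(P,\overline P)$ with $P\in\Gamma$. For $u\in E_+$ and $v\in E_-$, the curves
$$A_u:\ P+P'=u,\qquad B_v:\ P-P'=v$$
are defined over $\F_q$ and meet transversally in four points. Since $|Z_0\cap H_i|=4|U_i||V_i|$, the intersection points for $(u,v)\in U_i\times V_i$ are exactly the $(P,\overline P)$ with $P\in Z_0\cap H_i$.

Given $u$ and $v$, choose a geometric point $R$ with $2R=u+v$ and put $R'=u-R$, so that $2R'=\overline{u+v}$. If $x$ is the Weierstrass coordinate, then $x(P-R)-x(P'-R')$ has divisor
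$$A_u+B_v-2(R\times E)-2(E\times R').$$
Pair the elements of $U$ with those of $V$ and add these relations. We find that $\Sigma=\sum_{u\in U}A_u+\sum_{v\in V}B_v$ is linearly equivalent to $G\times E+E\times\overline G$, where $G$ has degree $2\kappa$ and sum $\sum u+\sum v\in H_0$. Both divisors on $Y$ are defined over $\F_q$, and the canonical class of $Y$ is trivial. By Hilbert's Theorem 90 there is a rational $2$-form $\Theta$ over $\F_q$ with divisor $G\times E+E\times\overline G-\Sigma$.

Let $f,g\in L(G)$, and let $\overline g$ be obtained by conjugating the coefficients of $g$. The form $f(P)\overline g(P')\Theta$ has at most simple poles along $\Sigma$ and no others. At a point of $A_u\cap B_v$, write it as $\varphi\,ds_1\wedge ds_2/(s_1s_2)$, where $s_1$ and $s_2$ are local equations of $A_u$ and $B_v$. Its double residue there is the value of $\varphi$. Let $\rho(u,v)$ be the sum of the four double residues. The residue theorem on $A_u$ gives $\sum_{v\in V}\rho(u,v)=0$, and on $B_v$ it gives $\sum_{u\in U}\rho(u,v)=0$. Therefore
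$$\sum_{U_0\times V_0}\rho=-\sum_{U_0\times V_1}\rho=\sum_{U_1\times V_1}\rho .$$
For $P\in Z_0$, the double residue at $(P,\overline P)$ is $f(P)g(P)^q$ times that of $\Theta$, and the latter lies in $\F_q^*$. The displayed identity is thus the required relation.
\end{proof}

Fix a divisor $M$ of degree $2$ with sum $T\in\Gamma\setminus H$, and a basis $\phi_0,\phi_1$ of $L(M)$. A nonzero Hermitian $2\times2$ matrix $(c_{ij})$ defines a function
$$\psi:\Gamma\to\F_q,\qquad\psi(P)=\sum_{i,j}c_{ij}\phi_i(P)\phi_j(P)^q .$$
The next proof is a standard monodromy argument for hyperplane sections (compare \cite{Entin}).

\begin{lem}\label{zeros}
The matrix can be chosen so that, in each of $\mathcal F_+$ and $\mathcal F_-$, the cosets on which $\psi$ has exactly $0,1,2,4$ zeros occur in the proportions $\frac9{24},\frac8{24},\frac6{24},\frac1{24}$, up to errors that tend to $0$ uniformly as $q\to\infty$.
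\end{lem}
\begin{proof}
The products $\phi_i(P)\overline{\phi_j}(P')$ define a morphism over $\F_q$ from $Y$ to a smooth quadric in $\PP^3$. Hermitian matrices up to scalars correspond to the rational planes. Each of our cosets is the set of rational points of a curve $B_v$ or $A_u$.

Parametrize such a curve by $P$. The two factors of $Y$ give two pencils of degree $2$ on it. Their sums are $T$ and $\overline T+2v$ on $B_v$, and $T$ and $2u-\overline T$ on $A_u$. Equality would give $T-v\in E_+$ or $T-u\in E_-$, contrary to $T\notin H_0$. So the pencils are inequivalent. By the base-point-free pencil trick, their products span the complete system of degree $4$. The curve is therefore embedded as an elliptic quartic $X$ of type $(2,2)$ on the quadric. The zeros of $\psi$ on the coset correspond to the rational points of a plane section of $X$. The map $(\phi_0:\phi_1)$ has fibres $\{P,T-P\}$, so it is injective on $H$. Hence distinct cosets give distinct quartics.

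The ordered plane sections of $X$ are the quadruples of points with a fixed sum. They form a geometrically irreducible $S_4$-cover of the dual space of $\PP^3$. This cover is branched only over the irreducible surface $X^*$ of planes that contain a tangent line of $X$.

Let $X'$ be another of the quartics. Choose a geometric point of $X\setminus X'$ whose tangent line $\ell$ does not lie on the quadric. This is possible because the two projections of $X$ have degree $2$ and are separable. Then $\ell$ meets the quadric only at that point, so it misses $X'$. Projection of $X'$ from $\ell$ has degree $4$ and is separable, so some plane through $\ell$ is transversal to $X'$. Thus $X^*\cap X'^*$ has codimension at least two. By purity of the branch locus and the simple connectedness of $\PP^3$, the two covers have no nontrivial common subcover. Their joint geometric Galois group is therefore $S_4\times S_4$.

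Apply the Lang--Weil estimate \cite{LW} to the twists of the joint cover, all of which have bounded degree. For a random rational plane, it shows that the numbers of rational points on $X$ and on $X'$ are distributed like the numbers of fixed points of two independent elements of $S_4$. The error is $O(q^{-1/2})$, with an absolute constant. In $S_4$ there are $9,8,6,1$ elements with $0,1,2,4$ fixed points. So each of the eight proportions has the stated mean up to $O(q^{-1/2})$, and has variance $O(q^{-1/2})$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{Theorem}\label{main3}
Let $\varepsilon>0$, and let $q$ be an odd prime power that is sufficiently large in terms of $\varepsilon$. Let $33q^{3/2}\leq n\leq(\frac12-\varepsilon)q^2$, and let $d_0$ be the largest odd integer not exceeding $\frac nq+\frac{q-1}{2}$. For every $2\leq d\leq d_0$ there is a Hermitian self-orthogonal $[n,d-1]$ MDS code over $\F_{q^2}$, and hence a quantum MDS code $[[n,n-2d+2,d]]_q$.
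\end{Theorem}
\begin{proof}
Take $\psi$ from Lemma~\ref{zeros}, and label each coset by the number of zeros of $\psi$ on it. In $\mathcal F_+$, set aside $|w|$ cosets with label $0$ and $|w|$ with label $2$. Since the proportions are $9:8:6:1$, all but $o(q)$ of the remaining members of each family can be divided into groups with labels $(1)$, $(0,2)$ or $(0,0,0,4)$. Each group has average label $1$.

Each family has $(\frac14+o(1))q$ members. By (\ref{sizes}) we can select groups from $\mathcal F_\pm$ containing exactly $a_\pm$ cosets, with at least $|w|$ singletons among those from $\mathcal F_+$. Indeed, start with these singletons, add larger groups while they are available and fit, and finish with singletons. Now replace $|w|$ selected singletons in $\mathcal F_+$ by reserved cosets, with label $2$ if $w>0$ and label $0$ if $w<0$. The union $Z_0$ of the selected cosets contains exactly $a+w$ zeros of $\psi$. By (\ref{total}), the set $Z=\{P\in Z_0:\psi(P)\neq0\}$ has exactly $n$ elements.

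Take $G$ and $\lambda_P$ from Lemma~\ref{relation}. Choose $P_0\in H\setminus Z_0$ and put $G'=G-M-(d_0-d)(P_0)$. This divisor has degree $d-1$, and its sum lies outside $H$. For $f,g\in L(G')$ the functions $f\phi_i$ and $g\phi_j$ lie in $L(G)$, so
$$\sum_{P\in Z}\lambda_P\psi(P)f(P)g(P)^q=0 .$$
Choose $\theta_P\in\F_{q^2}^*$ with $\theta_P^{q+1}=\lambda_P\psi(P)$. Then the code $\{(\theta_Pf(P))_{P\in Z}:f\in L(G')\}$ is Hermitian self-orthogonal. By Riemann--Roch, $\dim L(G')=d-1$. If a nonzero $f\in L(G')$ had $d-1$ zeros in $Z\subseteq H$, they would add up to the sum of $G'$, which is impossible. So the code is MDS of dimension $d-1$, and Theorem~\ref{hermitian} applies.
\end{proof}

\begin{Example}
Let $n=\frac{q^2+1}{10}$ with $q$ large. Theorem~\ref{main3} gives all distances up to $6m+1$ for $q=10m+3$, and up to $6m+3$ for $q=10m+7$. The bound in \cite{CLZ} is $4m+1$. For $q=10m+3$ we have $m(q+1)<n<(m+1)(q-3)$, so by Proposition~\ref{gap} no Hermitian self-orthogonal GRS code gives the distance $6m+1$.
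\end{Example}

\section{Summary and code comparisons}
Table 1 lists the three classes constructed above.

\begin{longtable}{c|c|c|c}
\caption{New quantum MDS codes ($q=p^h$ odd)}\\\hline
Theorem & Field & Length & Largest distance\\\hline
\ref{main1} & $h\geq2$ & $\frac{q^2-1}{r}$, $\frac{q^2+1}{10}$, $n\leq\frac{q^2}{34}-1$, & $\lfloor\frac{n-2}{p+1}\rfloor+2$\\
 & & $6q^{3/2}\leq n\leq q^2-6q^{3/2}$ & \\\hline
\ref{main2} & $h=2$ & $a(q-1)$, $a\leq\frac{q-1}{4}$ even & $\frac{n}{p+1}+\frac{p+1}{2}$\\\hline
\ref{main3} & $q$ large & $33q^{3/2}\leq n\leq(\frac12-\varepsilon)q^2$ & largest odd $d\leq\frac nq+\frac{q-1}{2}$\\\hline
\end{longtable}

Table 2 compares distances at the lengths of \cite{CLZ}. Its fourth column is the upper bound (\ref{BVbound}), which applies to every construction from Hermitian self-orthogonal GRS codes.

\begin{longtable}{c|c|c|c|c}
\caption{Code comparisons}\\\hline
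$q$ & Length & $d$ in \cite{CLZ} & Bound (\ref{BVbound}) & New $d$\\\hline
$27$ & $73$ & $9$ & $16$ & $19$\\\hline
$27$ & $104$ & $15$ & $17$ & $27$\\\hline
$49$ & $480$ & $29$ & $34$ & $64$\\\hline
$125$ & $2232$ & $71$ & $80$ & $373$\\\hline
$125$ & $5208$ & $83$ & $104$ & $869$\\\hline
$243$ & $5905$ & $97$ & $146$ & $1477$\\\hline
\end{longtable}

For large prime $q$ the comparison rests on Proposition~\ref{gap}. Let $a\geq33\sqrt q$ be such that $d=a+\frac{q-1}{2}$ is odd. Theorem~\ref{main3} gives the distance $d$ at every length with $a(q+1)<n<(a+1)(q-3)$, and Hermitian self-orthogonal GRS codes give it at none of them. As $a$ varies, these intervals contain $(\frac1{16}+o(1))q^2$ lengths.

\end{document}
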